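\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\numberwithin{equation}{section}

\title[Biomixing with a critical reaction]{Biomixing with a critical reaction:
elementary proofs and the sharp decay rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kiselev and Ryzhik studied a model of broadcast spawning in which a density in the plane
is subject to diffusion, incompressible advection, chemotaxis and quadratic absorption of
strength $\epsilon$. They showed that without chemotaxis the mass decays roughly
logarithmically, while with chemotaxis it obeys bounds independent of $\epsilon$.
We give elementary, self-contained proofs of their three theorems. Neither Gaussian bounds
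for advection-diffusion nor higher order energy estimates are needed. The simpler argument
also removes a factor $\log\log t$ from their upper bound: without chemotaxis, and for flows
with bounded stream function, the mass has exact order $(1+\epsilon\log t)^{-1}$.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the speed at which a diffusing population is consumed by a reaction,
with and without chemical attraction. The question arises in the reproduction of corals and
other broadcast spawners, whose gametes must find each other on the ocean surface.
Observed fertilization rates are much higher than models based on eddy diffusion predict,
and the attraction of sperm to a chemical released by the eggs is one proposed explanation.

To examine this mechanism, Kiselev and Ryzhik \cite{KR1,KR2} introduced a model with one
density $\rho\ge0$. In its critical version \cite{KR2} it reads
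\begin{equation}\label{eq}
\partial_t\rho+u\cdot\nabla\rho=\Delta\rho+\chi\nabla\cdot(\rho\,K*\rho)-\epsilon\rho^2,
\qquad \rho(x,0)=\rho_0(x),\quad x\in\R^2 .
\end{equation}
Here $\chi\ge0$ and $\epsilon>0$ measure the attraction and the reaction, and
$K(x)=x/|x|^2$. This is the normalization of $\nabla\Delta^{-1}$ in which the mass bounds
of \cite{KR1,KR2} are computed; for the usual one, replace $\chi$ by $\chi/2\pi$.
The flow $u(x,t)$ is divergence free and smooth in the sense of \cite{KR1}: it is bounded,
with all derivatives, on each strip $\R^2\times[0,T]$. We always assume $\rho_0\ge0$,
$\rho_0\not\equiv0$. Solutions are nonnegative, classical for $t>0$, and continuous in $L^1$
for $t\ge0$. We write $\|\cdot\|_p$ for the norm of $L^p(\R^2)$. The quantity of interest is
the unreacted mass
\[
m(t)=\int_{\R^2}\rho(x,t)\,dx .
\]

The paper \cite{KR2} contains three theorems on $m(t)$. Later work has treated a parabolic
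equation for the chemical \cite{AKKL}, two densities \cite{CKL}, and bounded domains
\cite{CW,HW}, but we know of no other proof of these theorems. For $u=0$ and $\chi=0$, the
logarithmic rate goes back to Gmira and V\'eron \cite{GV}. We prove all three theorems,
in the following forms.

\begin{theorem}[Upper bound without chemotaxis]\label{upper}
Let $\chi=0$ and $u=\nabla^\perp H$ with $|H(x,t)|\le h$, and assume that
$\int(1+|x|^2)\rho_0\,dx<\infty$. For every $\epsilon_0>0$ there is
$c=c(\rho_0,h,\epsilon_0)>0$ such that, for $0<\epsilon\le\epsilon_0$ and $t\ge t_0\ge1$,
\begin{equation}\label{ub}
m(t)\le\frac{m(t_0)}{1+c\epsilon\, m(t_0)\log(t/t_0)} .
\end{equation}
In particular $m(t)\to0$ as $t\to\infty$. If $F(z)=z/\log((ez)^{-1})$ and
$0<F(m(t_0))<\infty$, then also
\begin{equation}\label{Fb}
F(m(t))\le\frac{F(m(t_0))}{1+c\epsilon F(m(t_0))\log(t/t_0)} .
\end{equation}
\end{theorem}

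\noindent{\it Remarks.}
1. Theorem 1.1 of \cite{KR2} is \eqref{Fb}, for data with an exponential moment. It gives
$m(t)=O(\log\log t/\log t)$. The condition on $F(m(t_0))$ is implicit there, since otherwise
the right side of \eqref{Fb} is undefined or has a pole at a finite time.\\
2. The constant is uniform in the weak coupling limit $\epsilon\to0$. It cannot be uniform
as $\epsilon\to\infty$, even in \eqref{Fb}; see the end of Section~\ref{free}.\\
3. A constant drift can be added to $u$ by passing to a moving frame.

\begin{theorem}[Lower bound without chemotaxis]\label{lower}
Let $\chi=0$ and $\rho_0\in L^1\cap L^2$. For every divergence free $u$ and all $t\ge t_0>0$,
\begin{equation}\label{lb}
m(t)\ge\frac{m(t_0)}{1+\frac{\epsilon}{2\pi}\,m(t_0)\log(t/t_0)} .
\end{equation}
For $t\ge t_0=\|\rho_0\|_1^2/\|\rho_0\|_2^2$ we also have
\begin{equation}\label{lb2}
m(t)\ge\frac{m(0)\,(1-\epsilon m(0))}{1+\frac{\epsilon}{2\pi}\,m(0)\log(t/t_0)} .
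\end{equation}
\end{theorem}

This is Theorem 1.2 of \cite{KR2}, with a factor $e^{\epsilon m(t_0)}$ removed from the
denominator of \eqref{lb}. The bounds \eqref{ub} and \eqref{lb} now differ only in the
constant. To state the third result, put $m_2=\min_{x_0}\int|x-x_0|^2\rho_0\,dx$.

\begin{theorem}[Bounds with chemotaxis]\label{chem}
Let $\chi>0$, and let $\rho_0$ be in the Schwartz class $\cS$. Then \eqref{eq} has a global
smooth solution, unique in the sense of Theorem~\ref{glob}, and the following bounds hold for
every $\epsilon>0$.

a. If $u=0$, then for all $\tau>0$,
\[
m(\tau)\le\frac2\chi\left(1+\sqrt{1+\frac{\chi m_2}{4\tau}}\right).
\]

b. If $|u|\le U$ on $\R^2\times[0,\tau]$, then
\begin{equation}\label{three}
m(\tau)\le\max\left\{\frac{12}{\chi},\ \frac{(36U^2m_2)^{1/3}}{\chi^{2/3}},\
\Big(\frac{3m_2}{\chi\tau}\Big)^{1/2}\right\}.
\end{equation}
In particular, if $|u|\le U$ everywhere and $\chi\ge1$, then with $C=C(U,m_2)$,
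\begin{equation}\label{KRb}
\lim_{t\to\infty}m(t)\le C\chi^{-2/3},\qquad
m(\tau)\le C(\chi\tau)^{-1/2}\quad\text{for }0<\tau\le\chi^{1/3}.
\end{equation}
\end{theorem}

Part a and \eqref{KRb} make up Theorem 1.3 of \cite{KR2}. Its proof, given in \cite{KR1},
also uses that $u$ is bounded and that $\chi$ is not small. For $\chi<1$, \eqref{KRb} holds
trivially with $C=m(0)$, and no constant depending only on $u$ and $m_2$ will do; see the end
of Section~\ref{attr}.

The upper bound in \cite{KR2} rests on the Gaussian estimate of Norris \cite{No} for the
fundamental solution of the advection-diffusion equation, and the lower bound on an
$L^1\to L^\infty$ estimate and a bootstrap. We use instead the effective area
$A=m^2/\|\rho\|_2^2$ occupied by the density. It satisfies $(1/m)'=\epsilon/A$, so both
theorems follow once $A(t)$ is shown to be comparable to $t$. Each direction comes from
one $L^2$ computation. The first combines Nash's argument \cite{Na} with the monotonicity
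of $\|\rho\|_p/\|\rho\|_1$ observed in \cite[Lemma 2.2]{KR1}. The second is a weighted
estimate of the kind used for linear equations by Gloria, Neukamm and Otto \cite{GNO} and by
Mourrat and Otto \cite[Section 3]{MO}. We apply it to $\rho$ itself, so that the tails are
measured against the current mass. Measuring them against the initial mass is what costs
the factor $\log\log t$ in \cite{KR2}.

The difficulty in Theorem~\ref{chem} is global regularity. In \cite{KR2} it is obtained
from $H^s$ energy estimates, Gagliardo--Nirenberg inequalities and the $L^p$ theory of Riesz
transforms. We start from an observation made by Tello and Winkler \cite{TW} on bounded
domains: in $L^p$ with $p$ close to $1$, absorption dominates aggregation. A single use of
Duhamel's formula then bounds $\|\rho\|_\infty$. The mass bounds follow from the second moment
identity, as in \cite{KR1}, with a barrier argument that handles $u=0$ and $u\ne0$ together.

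\section{The case without chemotaxis}\label{free}

In this section $\chi=0$, the value $\epsilon=0$ is allowed, and $C$ denotes universal
constants. We use the comparison principle in its $L^1$ form. If $\rho,\tilde\rho$ are
solutions with couplings $\epsilon\ge\tilde\epsilon$, then $(\rho-\tilde\rho)_+$ is a
subsolution of $\partial_t+u\cdot\nabla-\Delta$, so its integral does not increase.
In particular, $m(t)$ depends continuously on $\rho_0\in L^1$. We therefore assume
$\rho_0\in C_c^\infty$, and pass to the limit at the end. The solution and its derivatives
are then $O(|x|^{-5})$, locally uniformly in time, which justifies the integrations by parts.
(This classical fact is also part of Theorem~\ref{glob}.)

Integrating \eqref{eq} gives $m'=-\epsilon\|\rho\|_2^2\ge-\epsilon\|\rho\|_\infty m$.
Hence $m$ is positive and nonincreasing, and
\begin{equation}\label{mass}
\Big(\frac1m\Big)'=\frac\epsilon A,\qquad\text{where}\quad
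A(t)=\frac{m(t)^2}{\|\rho(t)\|_2^2}.
\end{equation}
We need the inequalities of Nash \cite{Na} and Carlson \cite{Ca} in the plane:
\begin{equation}\label{NC}
\pi\|f\|_2^4\le\|f\|_1^2\,\|\nabla f\|_2^2,\qquad\qquad
\|f\|_1^2\le4\pi\|f\|_2\,\big\||x|^2f\big\|_2 .
\end{equation}
To prove them, split $\int|\hat f|^2$ and $\int|f|$ at radius $r$. Plancherel's theorem and
the Cauchy--Schwarz inequality give, respectively,
\[
\|f\|_2^2\le\frac{r^2}{4\pi}\|f\|_1^2+\frac1{r^2}\|\nabla f\|_2^2,\qquad
\|f\|_1\le\sqrt\pi\Big(r\|f\|_2+\frac1r\big\||x|^2f\big\|_2\Big),
\]
and it remains to minimize over $r$.

\begin{lemma}\label{grow}
We have $A'\ge2\pi$. Consequently, for $0<s\le t$,
\begin{equation}\label{slow}
\|\rho(t)\|_2\le\frac{m(t)}{\sqrt{2\pi t}},\qquad\qquad
\frac1{m(t)}-\frac1{m(s)}\le\frac{\epsilon}{2\pi}\log\frac ts .
\end{equation}
\end{lemma}

\begin{proof}
Since $\nabla\cdot u=0$, we have
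$\frac d{dt}\|\rho\|_2^2=-2\|\nabla\rho\|_2^2-2\epsilon\int\rho^3$. Thus
\begin{equation}\label{Aprime}
A'=\frac{2m^2\|\nabla\rho\|_2^2}{\|\rho\|_2^4}
+2\epsilon m\left(\frac{\int\rho\,\int\rho^3}{(\int\rho^2)^2}-1\right).
\end{equation}
The first term is at least $2\pi$ by Nash's inequality, and the second is nonnegative by
Cauchy--Schwarz. So $A(t)\ge2\pi t$, and \eqref{slow} follows from \eqref{mass}.
\end{proof}

The stream function enters only through the next lemma. From here to the end of the proof of
Theorem~\ref{upper}, $u=\nabla^\perp H$ with $|H|\le h$, and $\kappa=4(1+h^2)$.

\begin{lemma}\label{weight}
Let $R\ge0$ and $w(x)=(|x|-R)_+^2$. Then for $0\le s\le t$,
\[
\|w\rho(t)\|_2\le\|w\rho(s)\|_2+\kappa\int_s^t\|\rho(\sigma)\|_2\,d\sigma .
\]
\end{lemma}

\begin{proof}
Multiply \eqref{eq} by $w^2\rho$ and integrate. The reaction term is nonpositive. The other
two terms are
\begin{align*}
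\int w^2\rho\,\Delta\rho&=-\int|\nabla(w\rho)|^2+\int|\nabla w|^2\rho^2,\\
-\int w^2\rho\,\nabla^\perp H\cdot\nabla\rho
&=2\int H\rho\,\nabla^\perp w\cdot\nabla(w\rho)
\le\int|\nabla(w\rho)|^2+h^2\int|\nabla w|^2\rho^2 .
\end{align*}
As $|\nabla w|^2=4w$, their sum gives
\[
\frac12\frac d{dt}\|w\rho\|_2^2\le\kappa\int w\rho^2\le\kappa\|w\rho\|_2\|\rho\|_2 .
\]
Divide by $(\|w\rho\|_2^2+\delta)^{1/2}$, integrate in time, and let $\delta\downarrow0$.
\end{proof}

\begin{proposition}\label{area}
Let $W(t)=\||x|^2\rho(t)\|_2$ and $\lambda=1+\epsilon m(0)$. For $t\ge1$,
\[
A(t)\le C\lambda^2\Big(\kappa+\frac{W(1)}{m(1)}\Big)^2\,t .
\]
\end{proposition}

\begin{proof}
By \eqref{slow}, the mass varies slowly: for $0<s\le t$,
\[
\frac{m(s)}{m(t)}\le1+\frac{\epsilon m(0)}{2\pi}\log\frac ts\le\lambda\Big(\frac ts\Big)^{1/4}.
\]
Lemma~\ref{weight} with $R=0$ and the first bound in \eqref{slow} now yield
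\[
\frac{W(t)}{m(t)}\le\frac{W(1)}{m(1)}\,\frac{m(1)}{m(t)}
+\kappa\int_1^t\frac{m(s)}{m(t)}\,\frac{ds}{\sqrt s}
\le\lambda\Big(\frac{W(1)}{m(1)}+4\kappa\Big)\sqrt t .
\]
Carlson's inequality says precisely that $A\le(4\pi W/m)^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{upper}]
To allow rough data, we bound $W(1)/m(1)$ in terms of
\[
J=\int(1+|x|^2)\rho_0\,dx\qquad\text{and}\qquad \mu=\int\frac{\rho_0}{1+\rho_0}\,dx .
\]
The solution with datum $\rho_0/(1+\rho_0)\le1$ lies below $\rho$. Its initial mass is $\mu$,
and its effective area is at least $\mu$ initially, hence at all times by Lemma~\ref{grow}.
So \eqref{mass} gives $m(1)\ge\mu/(1+\epsilon)$.

Next, write $\rho_0$ as a finite sum of smooth functions $f_j\ge0$, $j\ge1$, with $f_j$
supported in $\{j-2\le|x|\le j\}$. Let $\phi_j$ be the solution with $\epsilon=0$ and datum
$f_j$, so that $\rho\le\sum\phi_j$. By \eqref{slow},
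$\|\phi_j(t)\|_2\le t^{-1/2}\|f_j\|_1$. The weight $w_j=(|x|-j)_+^2$ vanishes on the support
of $f_j$, so Lemma~\ref{weight} gives $\|w_j\phi_j(1)\|_2\le2\kappa\|f_j\|_1$.
Since $|x|^2\le2w_j+2j^2$,
\[
W(1)\le\sum_j(4\kappa+2j^2)\|f_j\|_1\le C\kappa J .
\]

Proposition~\ref{area} therefore gives $A(t)\le t/c$ for $t\ge1$, where
\[
c=\big[\,C\kappa(1+\epsilon_0)(1+\epsilon_0J)\,J/\mu\,\big]^{-2}.
\]
Integrating \eqref{mass}, we get $1/m(t)-1/m(t_0)\ge c\epsilon\log(t/t_0)$, which is
\eqref{ub}. It extends to general $\rho_0$ by approximation in $L^1((1+|x|^2)dx)$, under which
$J$, $\mu$ and $m(t)$ converge.

Finally, $0<F(z)<\infty$ means that $0<z<1/e$, and on this interval
$-(1/F)'(z)=z^{-2}\log(1/z)\ge z^{-2}$. Hence
\[
\frac1{F(m(t))}-\frac1{F(m(t_0))}\ge\frac1{m(t)}-\frac1{m(t_0)}\ge c\epsilon\log\frac t{t_0},
\]
which is \eqref{Fb}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
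The second bound in \eqref{slow} is \eqref{lb}. Since $A(t)\ge A(0)$, \eqref{mass} also gives
\begin{equation}\label{early}
\frac1{m(t)}\le\frac1{m(0)}+\frac{\epsilon t}{A(0)} .
\end{equation}
Use \eqref{early} up to $t_0=A(0)$ and \eqref{slow} afterwards. This gives
\[
\frac{m(0)}{m(t)}\le1+\epsilon m(0)+\frac{\epsilon m(0)}{2\pi}\log\frac t{t_0},
\]
and \eqref{lb2} follows because $(1+a+b)^{-1}\ge(1-a)/(1+b)$ for $a,b\ge0$.
All these bounds extend to $\rho_0\in L^1\cap L^2$ by approximation.
\end{proof}

\noindent{\it Remark.}
To see that $c$ must depend on $\epsilon_0$, take $u=0$ and $\rho_0=e^{-|x|}$, fix $t>t_0>0$,
and let $\epsilon\to\infty$. Then $m(t_0)\to0$, because
$\rho(t_0)\le\min\{(\epsilon t_0)^{-1},e^{t_0\Delta}\rho_0\}$. Comparison with the datum
$\epsilon^{-1}\mathbf 1_{\{|x|\le\log\epsilon\}}$ and \eqref{early} give
$1/m(t)\le\epsilon(1+t)/(\pi\log^2\epsilon)$. So $1/F(m(t))=o(\epsilon)$, and \eqref{Fb} fails
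for any fixed $c$.

\section{The case with chemotaxis}\label{attr}

Let $b=u-\chi K*\rho$ be the total drift, so that $\nabla\cdot b=-2\pi\chi\rho$.
Equation \eqref{eq} becomes $\partial_t\rho+\nabla\cdot(b\rho)=\Delta\rho-\epsilon\rho^2$, or,
in Duhamel's form,
\begin{equation}\label{duh}
\rho(t)=e^{(t-s)\Delta}\rho(s)-\int_s^t\nabla\cdot e^{(t-\sigma)\Delta}(b\rho)(\sigma)\,d\sigma
-\epsilon\int_s^te^{(t-\sigma)\Delta}\rho^2(\sigma)\,d\sigma .
\end{equation}
Splitting $K$ at $|x|=1$ shows that
\begin{equation}\label{Kb}
\|K*f\|_\infty\le2\pi\|f\|_\infty+\|f\|_1 .
\end{equation}
Let $X_k$ be the closure of $\cS$ in the norm
$\|f\|_{X_k}=\sum_{|\alpha|\le k}\|(1+|x|)^5\partial^\alpha f\|_\infty$.

\begin{theorem}\label{glob}
Suppose that $\epsilon>0$ or $\chi=\epsilon=0$, and let $\rho_0\in\cS$. Then \eqref{eq} has a
smooth solution $\rho\ge0$ that belongs to $C^1([0,\infty);X_k)$ for every $k$. It is unique
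among solutions bounded in $L^1\cap L^\infty$ on finite time intervals.
\end{theorem}

The main point is the following a priori bound. Until Theorem~\ref{glob} is proved, constants
may depend on $\rho_0$, $u$, $\chi$, $\epsilon$, $k$ and a finite time horizon.

\begin{proposition}\label{sup}
Let $\epsilon,\chi$ be as in Theorem~\ref{glob}, and let $T<\infty$. Every solution
$\rho\in C([0,T);L^1\cap L^\infty)$ is bounded in $L^1\cap L^\infty$ on $[0,T)$.
\end{proposition}

\begin{proof}
Fix $p\in(1,2)$ with $2\pi\chi(p-1)\le\epsilon$. For $t>0$ we have $\rho>0$ by the strong
maximum principle, and multiplying the equation by $p\rho^{p-1}$ gives
\begin{equation}\label{Lp}
\partial_t\rho^p+\nabla\cdot(b\rho^p)-\Delta\rho^p
=-p(p-1)\rho^{p-2}|\nabla\rho|^2+\big(2\pi\chi(p-1)-p\epsilon\big)\rho^{p+1}\le0 .
\end{equation}
Integrate against a cutoff $\eta(x/R)$ and let $R\to\infty$, using \eqref{Kb}. We obtain
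$\|\rho(t)\|_p\le\|\rho_0\|_p$, and in the same way $m(t)\le m(0)$.

Let $N$ be the supremum of $\rho$ over $\R^2\times[0,T']$, where $T'<T$. Splitting $K$ at
radius $r$ and using H\"older's inequality, we find
\[
|K*\rho|\le2\pi rN+Cr^{1-2/p}\|\rho_0\|_p .
\]
With $r=N^{-p/2}$ this gives $|b|\le C(1+N^{1-p/2})$ for $t\le T'$.

Now apply \eqref{duh} with $s=\max\{t-\delta,0\}$ and $\delta=m(0)/N$. The first term is at
most $\|\rho_0\|_\infty$ if $s=0$, and at most $m(0)/(4\pi\delta)=N/4\pi$ otherwise. The second
is at most $C\sqrt\delta\,N\sup|b|$, and the third is nonpositive. Therefore
\[
N\le\|\rho_0\|_\infty+\frac N{4\pi}+C\big(N^{1/2}+N^{(3-p)/2}\big).
\]
Since $p>1$, this bounds $N$ independently of $T'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{glob}]
The heat semigroup is strongly continuous on $X_k$, and the inequality
$1+|x|\le(1+|x-y|)(1+|y|)$ shows that, on bounded time intervals,
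\[
\|e^{t\Delta}f\|_{X_k}+\sqrt t\,\|\nabla e^{t\Delta}f\|_{X_k}\le C\|f\|_{X_k}.
\]
By \eqref{Kb} and the Leibniz rule, the maps $\rho\mapsto b\rho$ and $\rho\mapsto\rho^2$ are
Lipschitz on bounded subsets of $X_k$. The contraction principle applied to \eqref{duh} thus
gives a maximal solution in $C([0,T_k);X_k)$, whose norm is unbounded if $T_k<\infty$.
The same estimates hold in $L^1\cap L^\infty$ and give uniqueness.

For $k\ge1$, at most one factor in each Leibniz term carries $k$ derivatives. Hence
\begin{equation}\label{tame}
\|b\rho\|_{X_k}+\|\rho^2\|_{X_k}\le C(1+\Lambda_k)\|\rho\|_{X_k},
\end{equation}
where $\Lambda_0=\|\rho\|_1+\|\rho\|_\infty$ and $\Lambda_k=\|\rho\|_{X_{k-1}}$ for $k\ge1$.
By \eqref{duh} and Gronwall's lemma with kernel $(t-\sigma)^{-1/2}$, the norm $\|\rho\|_{X_k}$
is bounded on any finite interval on which $\Lambda_k$ is bounded. So $T_k=T_0$ for all $k$,
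and $\rho$ is a smooth solution in $C^1([0,T_0);X_k)$. It is nonnegative by the maximum
principle. If $T_0$ were finite, Proposition~\ref{sup} would bound $\Lambda_0$, and hence
$\|\rho\|_{X_0}$, on $[0,T_0)$. Thus $T_0=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{chem}]
Choose the origin so that $V(t)=\int|x|^2\rho\,dx$ satisfies $V(0)=m_2$. By
Theorem~\ref{glob}, $V$ is $C^1$ and we may integrate by parts. Symmetrization in $x$ and $y$
gives
\[
2\int x\cdot(K*\rho)\,\rho\,dx=\iint(x-y)\cdot K(x-y)\,\rho(x)\rho(y)\,dx\,dy=m^2 .
\]
Hence, on $[0,\tau]$,
\[
V'\le4m+2\int x\cdot b\,\rho\,dx\le4m+2U\sqrt{mV}-\chi m^2 .
\]
Put $g(z)=\chi z^2-4z-2U\sqrt{m_2z}$ and $Y=m(\tau)$, and suppose that $g(Y)>0$.
Since $g(z)/z$ is increasing and $m(t)\ge Y$ on $[0,\tau]$, we have $V'\le-g(Y)<0$ at every
time in $[0,\tau]$ at which $V\le m_2$. So $V$ never exceeds $m_2$, and
$0\le V(\tau)\le m_2-\tau g(Y)$. This proves
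\begin{equation}\label{master}
\chi Y^2\le4Y+2U\sqrt{m_2Y}+\frac{m_2}\tau ,
\end{equation}
which holds trivially if $g(Y)\le0$.

For $U=0$, solving this quadratic inequality gives part a. In general, one of the three
terms on the right of \eqref{master} is at least $\chi Y^2/3$, and this gives \eqref{three}.
To deduce \eqref{KRb}, let $\tau\to\infty$ for the first bound, and note that
$\chi^{-1}\le\chi^{-2/3}\le(\chi\tau)^{-1/2}$ when $\chi\ge1$ and $\tau\le\chi^{1/3}$.
\end{proof}

\noindent{\it Remarks.}
1. The constant in \eqref{KRb} cannot be uniform as $\chi\to0$. Take $\epsilon=\pi\chi$ and
$\rho_0=\chi^{-2}f(x/\sqrt\chi)$, where $0\le f\in\cS$ has integral $1/2$. Then $m_2$ is
independent of $\chi$, $m(0)=1/(2\chi)$, and $A(0)$ is a fixed multiple of $\chi$. The cubic
term in \eqref{Lp} with $p=2$ vanishes, so the computation \eqref{Aprime} gives
$A'\ge2\pi-2\epsilon m\ge\pi$. By \eqref{mass}, $1/m(1)=O(\chi\log(1/\chi))$. Thus
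$\chi^{2/3}m(\chi^{1/3})\to\infty$.\\
2. In \cite{KR2}, global regularity is stated in the spaces $H^s\cap M_n$, with integers
$s\ge3$, $n\ge1$ and $\|f\|_{M_n}=\int(|f|+|\nabla f|)(1+|x|^n)\,dx$. Theorem~\ref{chem} does
not need these spaces, but Proposition~\ref{sup} also continues the local solutions constructed
in them in \cite[Appendix I]{KR1}. Indeed, the standard product estimate
$\|fg\|_{H^s}\le C(\|g\|_\infty\|f\|_{H^s}+\|f\|_\infty\|\nabla g\|_{H^{s-1}})$ and Plancherel's
theorem give \eqref{tame} in $H^s$ with $\Lambda=\|\rho\|_1+\|\rho\|_\infty$. The Leibniz rule
then gives it in $M_n$ with $\Lambda=\|\rho\|_1+\|\rho\|_{H^s}$.

\end{document}
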